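\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}[2]{\overline{#1#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\front}{\operatorname{front}}
\newcommand{\hyp}{\textsc{Hyperbolicity}}
\newcommand{\ov}{\textsc{Orthogonal Vectors}}
\newcommand{\cyc}{\textsc{4-Partite 4-Cycle}}
\newcommand{\problemdef}[3]{\begin{center}\begin{tabular}{@{}lp{0.8\textwidth}@{}}
\multicolumn{2}{@{}l}{#1}\\ \textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabular}\end{center}}

\title{How Fast can Hyperbolicity be Computed\\ on Graphs of Small Treewidth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolicity of a graph is a maximum over all quadruples of vertices, and the
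fastest general algorithms for it need more than cubic time. Fluschnik et al.\
computed it in $O(2^{4k}+n+m)$ time on graphs with $n$ vertices, $m$ edges, and vertex
cover number~$k$. We lower this bound to $2^k k^{O(1)}+O(n+m)$. Our main result concerns
the much more general parameter treewidth: on graphs of treewidth~$k$, hyperbolicity
can be computed deterministically in $2^{O(k)}n^{7/4+\eps}$ time for every $\eps>0$.
We also address both questions that Fluschnik et al.\ left open. A polynomial parameter
dependence is possible in near-quadratic time, even for treewidth. In contrast, a
linear-time FPT algorithm for the feedback vertex number would detect triangles in
arbitrary $M$-edge graphs in $O(M^{1+\eps})$ time.
\end{abstract}

\section{Introduction}

Gromov's hyperbolicity~\cite{Gro87} quantifies how far the shortest-path metric of a
graph is from a tree metric. Write $\D uv$ for the distance of two vertices. Any four
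vertices $a,b,c,d$ determine the three sums $\D ab+\D cd$, $\D ac+\D bd$, and
$\D ad+\D bc$. The hyperbolicity $\delta(G)$ is the largest gap that occurs between the
greatest and the second greatest of them. Trying all quadruples takes $O(n^4)$ time.
Fournier, Ismail, and Vigneron~\cite{FIV15} reduced this to
$n^{(5+\omega)/2+o(1)}\le O(n^{3.69})$, where $\omega\ge2$ is the exponent of matrix
multiplication.

Fluschnik, Komusiewicz, Mertzios, Nichterlein, Niedermeier, and Talmon~\cite{FKMNNT}
started the parameterized study of the problem. For the vertex cover number~$k$ they
gave a kernel with $O(2^k)$ vertices and thus an $O(2^{4k}+n+m)$-time algorithm. Running
the algorithm of~\cite{FIV15} on this kernel improves the base, but not below $2^{3.5}$.
By a reduction from \ov{}, they also excluded $2^{o(k)}n^{2-\eps}$ time under the Strong
Exponential Time Hypothesis (SETH). They closed with two questions. Is there a
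linear-time FPT algorithm for the feedback vertex number? Can the dependence on the
vertex cover number be made polynomial if one allows a factor $n^2$ or~$n^3$?

Coudert, Ducoffe, and Popa~\cite{CDP19} later obtained $O(k^3n+m)$ time for the
parameters split-width and modular-width, and $O(k^4+n+m)$ time for neighborhood
diversity. Outerplanar graphs admit a linear-time algorithm~\cite{CCDL17}. For bounded
treewidth in general, and even for bounded feedback vertex number, we are not aware of an
earlier subcubic algorithm. The situation is quite different for the diameter, which
takes $2^{O(k)}n^{1+\eps}$ time on graphs of treewidth~$k$~\cite{AVW16,BHM20}.

\paragraph{Our contributions.}
Table~\ref{tab:results} lists our algorithms, all of which are deterministic.
\begin{itemize}
\item Our main result is a truly subquadratic algorithm for every fixed treewidth. Its
parameter dependence is single-exponential, as in~\cite{FKMNNT}, although treewidth
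never exceeds the vertex cover number and is often far smaller.
\item For the vertex cover number, we reduce the base of the linear-time algorithm from
$16$ to~$2$. This follows from a reduction \emph{to} \ov{} in dimension~$k$, a converse
of the reduction in~\cite{FKMNNT}.
\item The second question of~\cite{FKMNNT} has a positive answer, which extends to
treewidth at the price of logarithmic factors.
\item The first question has a negative answer, unless triangles can be detected in
almost linear time. More precisely, an $f(k)(n+m)^c$-time algorithm for the feedback
vertex number~$k$ would detect a triangle in any $M$-edge graph in $O(M^{c+\eps})$ time
(Theorem~\ref{thm:lower}). The best bound we know for that task is
$M^{2\omega/(\omega+1)+o(1)}$~\cite{AYZ97}, whose exponent is at least~$4/3$.
\end{itemize}
Several standard hardness hypotheses have recently been refuted; see~\cite{AV26} and the
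account in~\cite{Fis26}, which includes the Exponential Time Hypothesis and hence SETH.
None of our theorems assumes such a hypothesis. We state hardness as an implication
between algorithms.

\begin{table}[t]
\centering
\caption{Running times obtained in this paper. The parameter is~$k$, and $\eps>0$ is an
arbitrary constant.}\label{tab:results}
\begin{tabular}{lll}\toprule
Parameter & Running time & \\\midrule
treewidth & $2^{O(k)}n^{7/4+\eps}$ & [Theorem~\ref{thm:tw}]\\
treewidth & $O(k^8n^2\log^4n)$ & [Theorem~\ref{thm:quad}]\\
vertex cover number & $2^kk^{O(1)}+O(n+m)$ & [Theorem~\ref{thm:vc}]\\
vertex cover number & $O(k^4n^2)$ & [Theorem~\ref{thm:quad}]\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Techniques and their origins.}
Four of the six distances in a quadruple enter the objective with a negative sign. If we
guess one vertex on each of the four corresponding shortest paths, then the quadruple
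falls apart into two pairs that interact only through a vector in~$\Z^2$. This already
yields the last three rows of the table. The subquadratic algorithm needs a second
observation: optimality of the quadruple confines the relevant vectors to small boxes
(Lemma~\ref{lem:windows}).

The remaining tools are adapted from earlier work. Range searching over separators goes
back to Cabello and Knauer~\cite{CK09} and Abboud, Vassilevska Williams, and
Wang~\cite{AVW16}; we use the analysis of Bringmann, Husfeldt, and
Magnusson~\cite{BHM20}. Our split into small and large subtrees is modeled on the degree
split of Alon, Yuster, and Zwick~\cite{AYZ97}. Lemma~\ref{lem:pareto} is a sparse variant
of the monotone min-plus convolution algorithm of Chi, Duan, Xie, and
Zhang~\cite{CDXZ22}, derandomized in the manner of Jin, Park, Saha, and
Xu~\cite{JPSX26}.

\section{Preliminaries and Basic Observations}

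All graphs $G=(V,E)$ are unweighted and connected, with $n=|V|\ge2$ and $m=|E|$. We work
on a word RAM. The notation $\tilde O$ suppresses polylogarithmic factors. Hidden
constants, including the one in $2^{O(k)}$, may depend on~$\eps$.

Vectors are compared coordinatewise. For a finite set $P\subseteq\Z^2$, the set
$\front(P)$ of maximal elements is an antichain and can be found by sorting. For finite
$P,Q\subseteq\Z^2$ let
\[
\val(P,Q):=\max_{\alpha\in P,\ \beta\in Q}\min\{\alpha_1+\beta_1,\ \alpha_2+\beta_2\},
\]
which is $-\infty$ if one of the sets is empty.

\begin{lemma}\label{lem:val}
If $P$ and $Q$ are sorted by the difference of the two coordinates, then $\val(P,Q)$ can
be computed in $O(|P|+|Q|)$ time.
\end{lemma}
\begin{proof}
For fixed $\alpha$, the first coordinate attains the minimum exactly when
$\beta_1-\beta_2\le\alpha_2-\alpha_1$, that is, on a prefix of~$Q$. Store the maximum of
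$\beta_1$ for every prefix and the maximum of $\beta_2$ for every suffix. One merge
locates the prefixes for all~$\alpha$.
\end{proof}

\paragraph{Graph theory.}
An \emph{elimination tree} of $G$ is a rooted tree on $V$ such that, for every edge
of~$G$, one endpoint is an ancestor of the other. Every vertex counts as its own ancestor.
We write $u\preceq v$ if $u$ is an ancestor of~$v$, and we put
$V_s:=\{v\mid s\preceq v\}$. The \emph{height}~$h$ is the largest number of ancestors of
a vertex. Thus
\[
\sum_{s\in V}|V_s|\le hn\qquad\text{and}\qquad m\le hn.
\]
Let $S_t$ consist of $t$ and all vertices outside $V_t$ with a neighbor in~$V_t$. Every
vertex of $S_t$ is an ancestor of~$t$. Consequently, if $s$ is a vertex of least depth on
a path of~$G$, then the whole path lies in~$V_s$. We call $s$ the \emph{top} of the path.
The next lemma is a standard balancing argument (cf.~\cite{BH98}).

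\begin{lemma}\label{lem:tree}
Given a tree decomposition with $O(n)$ nodes and bags of size at most~$w$, one can compute
in $O(wn+n\log n)$ time an elimination tree of height $O(w\log n)$ with $|S_t|\le4w$ for
all~$t$.
\end{lemma}
\begin{proof}
We take the decomposition tree apart recursively. The current subtree always has at most
three edges to the rest of the tree. If it has at most two, remove a centroid. If it has
three, remove the median of their three inner endpoints; every resulting component then
has at most two such edges. Recurse on the components. The size halves at least every
second step, so the recursion has depth $O(\log n)$.

Assign each vertex $v$ to the first removed node $i(v)$ whose bag contains it, and order
the vertices assigned to the same node arbitrarily. Let $u\preceq v$ if $i(u)$ is a proper
ancestor of $i(v)$ in the recursion, or if $i(u)=i(v)$ and $u$ is not later than~$v$.
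All bags containing $v$ lie in the subtree $\tau(v)$ from which $i(v)$ was removed. For
adjacent $u,v$, the subtrees $\tau(u)$ and $\tau(v)$ intersect and hence are nested, so
$u$ and $v$ are comparable. As $G$ is connected, we get an elimination tree, and its
height is $O(w\log n)$. Finally, a vertex $u\in S_t$ satisfies $u\preceq t$ and occurs in
a bag of~$\tau(t)$. So either $i(u)=i(t)$, or $u$ occurs in the bag of one of the at most
three outside neighbors of~$\tau(t)$.
\end{proof}

\paragraph{Hyperbolicity.}
We use \hyp{} for the problem of computing $\delta=\delta(G)$. For an ordered quadruple
$(a,b,c,d)$, with repetitions allowed, define
\[
F_1:=\D ab+\D cd-\D ac-\D bd,\qquad F_2:=\D ab+\D cd-\D ad-\D bc,\qquad
\Phi(a,b,c,d):=\min\{F_1,F_2\}.
\]
Then $\delta=\max\Phi\ge0$, and we call the maximizing quadruples \emph{optimal}. The
pairs $ab$ and $cd$ are the \emph{diagonals}, and the other four pairs are the
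\emph{sides}. The value $\Phi$ is invariant under exchanging $a$ with~$b$, $c$ with~$d$,
or $(a,b)$ with~$(c,d)$. The following bounds are well known (see~\cite{CCL15}).

\begin{lemma}\label{lem:basic}
$\Phi(a,b,c,d)$ is at most the length of each diagonal and at most twice the length of
each side.
\end{lemma}
\begin{proof}
We have $F_1+F_2=2\,\D ab+(\D cd-\D ac-\D ad)+(\D cd-\D bc-\D bd)\le2\,\D ab$ and
$F_1=(\D ab-\D bd)+(\D cd-\D ac)\le2\,\D ad$. The other bounds are symmetric.
\end{proof}

For a tuple $\sigma=(p,q,r,s)$ of vertices, put $\bar\sigma:=(q,p,r,s)$ and
\[
\varphi_\sigma(u,v):=\bigl(\D uv-\D up-\D vq,\ \ \D uv-\D ur-\D vs\bigr).
\]
We say that $\sigma$ \emph{fits} $(a,b,c,d)$ if $p$, $q$, $r$, and $s$ lie on shortest
$a$-$c$, $b$-$d$, $a$-$d$, and $b$-$c$ paths, respectively.

\begin{lemma}\label{lem:split}
For every $\sigma$ and every quadruple,
$\varphi_\sigma(a,b)+\varphi_{\bar\sigma}(d,c)\le(F_1,F_2)$. Equality holds if $\sigma$
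fits the quadruple.
\end{lemma}
\begin{proof}
The two coordinates of the sum are $\D ab+\D cd-(\D ap+\D cp)-(\D bq+\D dq)$ and
$\D ab+\D cd-(\D ar+\D dr)-(\D bs+\D cs)$. Apply the triangle inequality to each
parenthesis.
\end{proof}

Call $P\subseteq\Z^2$ \emph{$\sigma$-sound} if each of its elements is at most
$\varphi_\sigma(u,v)$ for some $u,v\in V$. By Lemma~\ref{lem:split}, $\val(P,Q)\le\delta$
whenever $P$ is $\sigma$-sound and $Q$ is $\bar\sigma$-sound. So a wrong guess
of~$\sigma$ does no harm.

\section{Polynomial Parameter Dependence in Quadratic Time}

We first show that an elimination tree leaves few choices for~$\sigma$. Call
$\sigma=(p,q,r,s)$ \emph{admissible} if each of $p$ and $q$ is an ancestor of $r$ or
of~$s$. If $\sigma$ is admissible, then so is~$\bar\sigma$. Each pair $(r,s)$ occurs in at
most $4h^2$ admissible tuples.

\begin{lemma}\label{lem:normal}
For every elimination tree there are an optimal quadruple $(a,b,c,d)$ and an admissible
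tuple $\sigma=(p,q,r,s)$ fitting it such that
\[
a,c\in V_p,\quad b,d\in V_q,\quad a,d\in V_r,\quad b,c\in V_s,\quad\text{and}\quad
\D ad<|V_r|\le|V_s|.
\]
\end{lemma}
\begin{proof}
Take an optimal quadruple and a shortest path for each of the sides $ac,bd,ad,bc$. Let
$p,q,r,s$ be the tops of these paths. Exchanging $c$ with $d$ exchanges $\{p,q\}$ with
$\{r,s\}$, so we may assume that $r$ or $s$ is a deepest of the four tops. Each of $p$ and
$q$ shares a descendant with $r$ and shares a descendant with~$s$. It is therefore
comparable with both, and is an ancestor of the deeper one. Hence $\sigma$ is admissible.
Exchanging $a$ with $b$ and also $c$ with $d$ turns $\sigma$ into $(q,p,s,r)$, so we may
further assume $|V_r|\le|V_s|$. The chosen $a$-$d$ path lies in~$V_r$, which gives
$\D ad<|V_r|$.
\end{proof}

\begin{theorem}\label{thm:quad}
Given an elimination tree of height~$h$, \hyp{} can be solved in $O(h^4n^2)$ time. In
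particular, it can be solved in $O(k^4n^2)$ time for the vertex cover number~$k$, and in
$O(k^8n^2\log^4n)$ time for the treewidth~$k$.
\end{theorem}
\begin{proof}
Compute all distances in $O(nm)\le O(hn^2)$ time. For each admissible
$\sigma=(p,q,r,s)$, list $P_\sigma:=\{\varphi_\sigma(u,v)\mid u\in V_r,\ v\in V_s\}$. By
Lemmas~\ref{lem:split} and~\ref{lem:normal},
$\delta=\max_\sigma\val(P_\sigma,P_{\bar\sigma})$. The total length of the lists is at most
$4h^2\sum_{r,s}|V_r||V_s|\le4h^4n^2$. All coordinate differences lie in $[-2n,2n]$, so a
single bucket sort orders all lists at once. Now apply Lemma~\ref{lem:val}.

If $k$ is the vertex cover number, arrange the endpoints of a maximal matching in a path
and attach all other vertices below its last vertex. This gives $h\le2k+1$. If $k$ is the
treewidth, a tree decomposition of width $O(k^2)$ can be computed in $O(k^7n\log n)$
time~\cite{FLPSW18}, and Lemma~\ref{lem:tree} gives $h=O(k^2\log n)$.
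\end{proof}

\section{Parameter Vertex Cover}

With a small vertex cover, the vector sets need not be listed pair by pair. The only
expensive step that remains is the following problem, which we phrase in terms of sets.

\problemdef{\ov}{Two families of subsets of a ground set~$W$.}
{Is some set of the first family disjoint from some set of the second?}

\begin{lemma}\label{lem:ov}
Given a vertex cover $W$ of size~$k$, \hyp{} can be solved in $k^{O(1)}n$ time plus
$k^{O(1)}$ calls to \ov{} with ground set $W$ and at most $n$ sets per family.
\end{lemma}
\begin{proof}
Run a breadth-first search from each vertex of~$W$. All distances in $G$ are at most~$2k$.
For each $\sigma=(p,q,r,s)\in W^4$ we build a $\sigma$-sound set $P_\sigma$ that contains,
for all $u,v\in V$, a vector that is at least $\varphi_\sigma(u,v)$.

The $O(kn)$ pairs with $u\in W$ or $v\in W$ are inserted directly. For the others,
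partition $V\setminus W$ into $O(k^2)$ classes $K$ according to $(\D up,\D ur)$, and a
second time into $O(k^2)$ classes $K'$ according to $(\D vq,\D vs)$. On $K\times K'$, the
vector $\varphi_\sigma(u,v)$ is an increasing function of $\D uv$ alone. It thus suffices
to find the largest distance on $K\times K'$ and to insert the corresponding vector.

This distance is $0$ if $K=K'$ is a singleton. Otherwise it is at least~$2$, since
$V\setminus W$ is independent. For $t\ge2$ and $u,v\notin W$ we have
\[
\D uv>t\quad\Longleftrightarrow\quad N(v)\cap\{w\in W\mid\D uw<t\}=\emptyset .
\]
Indeed, $\D uv=1+\min_{w\in N(v)}\D uw$ if $u\ne v$, and both statements are false if
$u=v$. So $2k$ calls determine the largest distance on $K\times K'$.

We output the maximum of $0$ and all values $\val(P_\sigma,P_{\bar\sigma})$. Each
$P_\sigma$ has $k^{O(1)}$ distinct elements, so this step takes $k^{O(1)}$ time. The output
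is at most~$\delta$. If $\delta>0$, then all sides of an optimal quadruple have positive
length by Lemma~\ref{lem:basic}, so their shortest paths meet~$W$. Hence some
$\sigma\in W^4$ fits the quadruple, and the output is~$\delta$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{theorem}\label{thm:vc}
\hyp{} can be solved in $2^kk^{O(1)}+O(n+m)$ time, where $k$ is the vertex cover number.
\end{theorem}
\begin{proof}
A maximal matching gives a number $k'$ with $k\le k'\le2k$. Every minimum vertex cover
contains all vertices of degree above~$k'$, and deleting them leaves $O(k^2)$ edges. So a
binary search tree finds a minimum vertex cover within the stated time.

By \cite[Lemma~4.1]{FKMNNT}, keeping only four vertices from each larger class of vertices
with equal open neighborhoods takes linear time, preserves~$\delta$, and leaves at most
$k+4\cdot2^k$ vertices. Apply Lemma~\ref{lem:ov} to the reduced graph. Each call takes
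$2^kk^{O(1)}$ time: mark all supersets of members of the second family by dynamic
programming over the subsets of~$W$, and look up the complement of each member of the first
family.
\end{proof}

The reduction in \cite[Theorem~4.3]{FKMNNT} turns an instance of \ov{} with $N$ sets into
a graph with $O(N+|W|)$ vertices and vertex cover number $O(|W|)$. Together with
Lemma~\ref{lem:ov}, it shows that a $2^{o(k)}n^{2-\eps}$-time algorithm for the vertex
cover number exists if and only if \ov{} can be solved in $2^{o(|W|)}N^{2-\eps}$ time.

\section{Parameter Treewidth}

We now prove the main result. Let $G$ have treewidth~$k$. A tree decomposition of width
$O(k)$ can be computed in $2^{O(k)}n$ time~\cite{Kor21}. By Lemma~\ref{lem:tree}, we may
fix an elimination tree with $h=O(k\log n)$ and $w:=\max_t|S_t|=O(k)$.

We only ever look up distances between a vertex and its ancestors. These can be computed
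from the root downwards in $O(h^2n)$ time. Indeed, for $v\in V_s$, the distance $\D sv$ is
the minimum of the $s$-$v$ distance in $G[V_s]$ and of the numbers $\D ts+\D tv$ for proper
ancestors $t$ of~$s$.

\paragraph{Covering the diagonals.}
The lengths of the diagonals must not be overestimated, so we cannot simply guess a vertex
on them. A \emph{block} $x$ consists of two vertex sets $L_x,R_x$ and a common ancestor
$z_x$ of all vertices in $L_x\cup R_x$ such that
\[
\D uv=\D u{z_x}+\D v{z_x}\qquad\text{for all }u\in L_x,\ v\in R_x.
\]
It \emph{covers} the pairs in $L_x\times R_x$.

\begin{lemma}\label{lem:blocks}
In $2^{O(k)}n^{1+\eps}$ time one can compute a family of blocks that covers all ordered
pairs of distinct vertices and in which every vertex belongs to at most
$\mu=2^{O(k)}n^\eps$ of the sets $L_x,R_x$.
\end{lemma}
\begin{proof}
We recall the range tree construction. Given red and blue points in $\Z^j$, at most
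$2^\ell$ in total, we want to write the set of all pairs with
$\text{red}\le\text{blue}$ as a union of products. For $j=0$ one product suffices, and for
$\ell=0$ there is no pair. Otherwise, sort by the last coordinate, putting red points first
in case of ties, and cut the list into two halves. Recurse on each half. Also recurse,
without the last coordinate, on the red points of the lower half together with the blue
points of the upper half. By Pascal's rule, each point occurs in at most
$\binom{\ell+j}{j}$ products and in at most twice as many recursive calls. For every
$\xi>0$ we have $\binom{\ell+j}{j}\le(1+\xi)^\ell(1+1/\xi)^j$. Taking $1+\xi=2^{\eps/2}$
bounds this by $2^{O(j)}2^{\eps\ell/2}$.

Now fix $t\in V$. Partition $V_t$ into $\{t\}$ and the sets $V_{t'}$ for the children $t'$
of~$t$. Number the parts, and let $\nu(u)$ be the number of the part containing~$u$. Every
path between different parts meets~$S_t$. For each $z\in S_t$, consider the pairs
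$(u,v)\in V_t\times V_t$ with
\[
\nu(u)+1\le\nu(v)\qquad\text{and}\qquad
\D uz-\D u{z'}\le\D v{z'}-\D vz\quad\text{for all }z'\in S_t\setminus\{z\}.
\]
They satisfy $\D uv=\D uz+\D vz$, and they are described by a coordinatewise comparison in
dimension at most~$w$. Each product of the above construction is therefore a block with
$z_x=z$. Do the same with the numbering reversed. A pair $u\ne v$ is covered when $t$ is
its lowest common ancestor and $z$ minimizes $\D uz+\D vz$. Each vertex takes part in at
most $2hw$ constructions, once in each color, and both bounds follow.
\end{proof}

Fix such a family. For $u\in L_x\cup R_x$ and ancestors $p,r$ of $u$, define
\[
\lambda_{x,p,r}(u):=\bigl(\D u{z_x}-\D up,\ \ \D u{z_x}-\D ur\bigr).
\]
For $\sigma=(p,q,r,s)$, $u\in L_x\cap V_p\cap V_r$, and $v\in R_x\cap V_q\cap V_s$, we then
have
\begin{equation}\label{eq:additive}
\varphi_\sigma(u,v)=\lambda_{x,p,r}(u)+\lambda_{x,q,s}(v).
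\end{equation}

\paragraph{Pareto sums.}
By~\eqref{eq:additive}, a block contributes a sumset, of which only the maximal elements
matter. Computing them is closely related to monotone min-plus
convolution~\cite{GKST26}. The known bounds for that problem~\cite{CDXZ22,JPSX26} depend on
the range of the coordinates. We need a bound that also depends on the number of points,
and we obtain it by the same method.

\begin{lemma}\label{lem:pareto}
For nonempty antichains $A,B\subseteq\{0,\dots,U-1\}^2$, the set $\front(A+B)$ can be
computed in $O(U^{1+\eps}\sqrt{|B|})$ time.
\end{lemma}
\begin{proof}
We may assume that $U$ is a power of two and larger than a suitable constant. Note that
$|A|,|B|\le U$.

\emph{Step 1: Approximation.}
Recursively solve the instance $A':=\front\{\lfloor\alpha/2\rfloor\mid\alpha\in A\}$,
$B':=\front\{\lfloor\beta/2\rfloor\mid\beta\in B\}$, and put
$T:=2\cdot\front(A'+B')+(2,2)$. Every point of $A+B$ is below some $\tau\in T$, and every
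$\tau-(2,2)$ is below some point of $A+B$. Define
\[
e(z):=\max_{\tau\in T}\min\{\tau_1-z_1,\ \tau_2-z_2\}.
\]
Then $0\le e\le2U$ on $A+B$, and $e\le2$ on $\front(A+B)$. The function $e$ is
$1$-Lipschitz in the maximum norm. Moreover, $e(z)=\psi(z_1-z_2)-z_1$ with
$\psi(g):=\max_{\tau\in T}\min\{\tau_1,\tau_2+g\}$. As $T$ is an antichain, binary search
tabulates $\psi(g)$ for all $|g|<2U$ in $\tilde O(U)$ time. A point $z$ is determined by
$z_1-z_2$ and $e(z)$. It suffices to find all $z\in A+B$ with $e(z)\in\{0,1,2\}$ and to
return the maximal ones.

\emph{Step 2: Counting modulo $M$.}
Let $M$ be a positive integer. For all $g$ and all residues $\rho$, we can count the pairs
$(\alpha,\beta)\in A\times B$ whose sum $z$ has $z_1-z_2=g$ and $e(z)\equiv\rho\pmod M$, in
$\tilde O(UM)$ total time. To do so, represent each point $\alpha$ by the monomial
$X^{\alpha_1-\alpha_2+U}Y^{\alpha_1}$, and multiply the polynomials of $A$ and $B$ modulo
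$Y^M-1$ by the fast Fourier transform. The same works for subsets of $A$ and~$B$.

Call $(\alpha,\beta,\rho)$ with $\rho\in\{0,1,2\}$ \emph{false} if $e(\alpha+\beta)-\rho$
is a nonzero multiple of~$M$. After subtracting the false triples from the counts, we know
for each $g$ and $\rho\in\{0,1,2\}$ whether some sum has $z_1-z_2=g$ and $e(z)=\rho$.

\emph{Step 3: Listing the false triples.}
For $\ell=0,\dots,\log U$, divide the square into dyadic cells of side~$2^\ell$. Let
$A_\ell$ contain one representative point of $A$ from each cell that meets~$A$, and define
$B_\ell$ likewise. Since $A$ is an antichain, $|A_\ell|\le2U/2^\ell$. A \emph{candidate}
is a tuple $(\ell,\alpha,\beta,j)$ with $\alpha\in A_\ell$, $\beta\in B_\ell$, and an
integer $|j|\le2^{\ell+1}$. Its \emph{value} is $e(\alpha+\beta)+j$, which lies in
$[-4U,4U]$. There are $O(U|B|\log U)$ candidates. Let $N(M)$ be the number of those whose
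value is a nonzero multiple of~$M$. Call a pair in $A_\ell\times B_\ell$ \emph{active} if it
belongs to such a candidate of level~$\ell$. This can be tested in constant time.

Let $(\alpha,\beta,\rho)$ be false. Replacing $\alpha$ and $\beta$ by their representatives
on level $\ell$ changes $e(\alpha+\beta)$ by at most $2(2^\ell-1)$. As $\rho\le2$, the pair
of representatives is active. We can thus start on the top level and refine only active
pairs, each into at most $16$ pairs of the next level. This lists all false triples in
$\tilde O(U+N(M))$ time.

\emph{Step 4: Choosing $M$.}
By Step~2, applied to each $A_\ell$ and $B_\ell$, we can count in $\tilde O(UM)$ time the
candidates whose value is divisible by~$M$, zero included. This count exceeds $N(M)$ by a
number that does not depend on~$M$. So we can compare moduli with respect to~$N$.

Let $K:=\lceil U^{\eps/3}\rceil$ and start with $M=1$. While $M<\sqrt{|B|}$, replace $M$ by
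$M\pi$, where $\pi\in[K,2K]$ is a prime not dividing $M$ that minimizes $N(M\pi)$. There
are $O(1)$ rounds. In each round $\Omega(K/\log U)$ primes are available, and a nonzero
value is divisible by only $O(1)$ of them. By averaging,
$N(M\pi)\le N(M)\cdot O(\log U)/\pi$. In the end, $\sqrt{|B|}\le M\le2K\sqrt{|B|}$ and
$N(M)=\tilde O(U|B|/M)=\tilde O(U\sqrt{|B|})$.

The four steps take $\tilde O(K^2U\sqrt{|B|})$ time apart from the recursive call. That
call halves $U$ and does not increase~$|B|$, so the total time is as claimed.
\end{proof}

\paragraph{Confining the vectors to small boxes.}
Let $U_r$ be the least power of two that is at least~$|V_r|$. Define
\begin{align*}
A(x,p,r)&:=\{\lambda_{x,p,r}(u)\mid u\in L_x\cap V_p\cap V_r,\ \D ur\le U_r\},\\
B(x,q,s)&:=\{\lambda_{x,q,s}(v)\mid v\in R_x\cap V_q\cap V_s\}.
\end{align*}
The vertices contributing to $A(x,p,r)$ have pairwise distance at most $2U_r$, so this set
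lies in a box of side $4U_r$. The set $B(x,q,s)$ can be spread much more widely. We replace
it by two sets that lie in boxes of side $8U_r$.

Let $B\subseteq\Z^2$ be finite and nonempty. Let $\xi^+$ be its largest first coordinate,
and let $\eta^+$ and $\eta^-$ be its largest and smallest second coordinates. The two
\emph{$U$-windows} of $B$ are
\begin{align*}
B^{\mathrm{hi}}&:=\{(\xi,\eta)\in B\mid\xi\ge\xi^+-2U,\ \eta\ge\eta^+-4U\},\\
B^{\mathrm{lo}}&:=\{(\xi,\min\{\eta,\eta^-+8U\})\mid(\xi,\eta)\in B,\ \xi\ge\xi^+-2U\}.
\end{align*}
Every element of a window is at most some element of~$B$. The next lemma shows that
passing to windows does not lose the optimum.

\begin{lemma}\label{lem:windows}
Let $(a,b,c,d)$ and $\sigma=(p,q,r,s)$ be as in Lemma~\ref{lem:normal}, and let $U:=U_r$.
Let $x$ and $y$ be blocks covering $(a,b)$ and $(d,c)$, respectively. Then there are
$\beta$ in a $U$-window of $B(x,q,s)$ and $\gamma$ in a $U$-window of $B(y,p,s)$ with
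\[
\lambda_{x,p,r}(a)+\beta+\lambda_{y,q,r}(d)+\gamma\ \ge\ (\delta,\delta).
\]
\end{lemma}
\begin{proof}
We have $\D ar,\D dr\le\D ad\le U$, and so $\delta\le2U$ by Lemma~\ref{lem:basic}. Put
$\beta^*:=\lambda_{x,q,s}(b)$ and $\gamma^*:=\lambda_{y,p,s}(c)$. By~\eqref{eq:additive},
every element of $\lambda_{x,p,r}(a)+B(x,q,s)$ has the form $\varphi_\sigma(a,v)$, and
$\beta^*$ corresponds to $v=b$. We make two observations about these vectors.
\begin{enumerate}
\item[(i)] For every $v$ we have $\D av-\D vq\le\D aq$. Since $q$ lies on a shortest
$b$-$d$ path,
\[
\D ab-\D bq\ \ge\ \D bd-\D ad-\D bq\ =\ \D dq-\D ad\ \ge\ \D aq-2U.
\]
Hence the first coordinate of $\beta^*$ is within $2U$ of the largest one in $B(x,q,s)$.
\item[(ii)] The second coordinate $\D av-\D ar-\D vs$ of $\varphi_\sigma(a,v)$ lies in
$[-\D rs-2U,\ \D rs]$. This follows from $\D av\le\D ar+\D rs+\D vs$ and
$\D vs\le\D av+\D ar+\D rs$.
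\end{enumerate}
The hypotheses of the lemma are symmetric under exchanging $(a,b,p,x)$ with $(d,c,q,y)$.
So (i) and (ii) also hold for $\gamma^*$ and $\lambda_{y,q,r}(d)+B(y,p,s)$.

Now we use optimality. We have $\Phi(r,s,b,c)\le\delta\le2U$ and $\D bc=\D bs+\D cs$.
Together these say that
\[
\D rb\ge\D rs+\D bs-2U\qquad\text{or}\qquad\D rc\ge\D rs+\D cs-2U.
\]
By the same symmetry, assume the former. The second coordinate of $\varphi_\sigma(a,b)$ is
then
\[
\D ab-\D ar-\D bs\ \ge\ \D rb-2\,\D ar-\D bs\ \ge\ \D rs-4U.
\]
By (i) and the upper bound in (ii), $\beta:=\beta^*$ lies in $B(x,q,s)^{\mathrm{hi}}$. Let
$\gamma$ be the image of $\gamma^*$ in $B(y,p,s)^{\mathrm{lo}}$, which exists by~(i).

If $\gamma=\gamma^*$, then the sum in the statement equals $(F_1,F_2)\ge(\delta,\delta)$ by
Lemma~\ref{lem:split}. Otherwise its first coordinate is still~$F_1$. By the lower bound
in~(ii), its second coordinate is at least
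$(\D rs-4U)+(-\D rs-2U+8U)=2U\ge\delta$.
\end{proof}

\paragraph{The algorithm.}
It remains to combine these tools.

\begin{theorem}\label{thm:tw}
For every $\eps>0$, \hyp{} can be solved in $2^{O(k)}n^{7/4+\eps}$ time, where $k$ is the
treewidth.
\end{theorem}
\begin{proof}
Call a vertex $s$ \emph{small} if $|V_s|\le n^{3/4}$, and \emph{large} otherwise. We run the
following two procedures and output the maximum of $0$ and all values they compute.

\emph{Procedure 1.}
We fill lists $P_\kappa$ and $Q_\kappa$ indexed by keys $\kappa=(x,y,p,q)$. Only nonempty
lists are stored.
\begin{itemize}
\item For each small $r$, all $a,d\in V_r$, all blocks $x,y$ with $a\in L_x$ and
$d\in L_y$, and all $p\preceq a$ and $q\preceq d$, insert
$\lambda_{x,p,r}(a)+\lambda_{y,q,r}(d)$ into~$P_\kappa$.
\item For each small $s$, all $b,c\in V_s$, all blocks $x,y$ with $b\in R_x$ and
$c\in R_y$, and all $p\preceq c$ and $q\preceq b$, insert
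$\lambda_{x,q,s}(b)+\lambda_{y,p,s}(c)$ into~$Q_\kappa$.
\end{itemize}
Then compute $\val(P_\kappa,Q_\kappa)$ for each key that occurs. Since
$\sum_{r\text{ small}}|V_r|^2\le hn^{7/4}$, the procedure takes
$\tilde O(\mu^2h^3n^{7/4})$ time by Lemma~\ref{lem:val}.

\emph{Procedure 2.}
Compute the fronts of all nonempty sets $A(x,p,r)$. For all nonempty sets $B(x,q,s)$ and
all powers of two $U\le2n$, compute the fronts of both $U$-windows. Store these fronts in a
search tree, together with the list of blocks $x$ with $A(x,p,r)\neq\emptyset$ for each
pair $(p,r)$. Each vertex contributes to $O(\mu h^2)$ of the sets $A$ and $B$, so this takes
$\tilde O(\mu h^2n)$ time.

For each admissible $\sigma=(p,q,r,s)$ with $s$ large, let $P_\sigma$ be the union of the
sets
\[
\front\bigl(A(x,p,r)+B'\bigr),
\]
where $x$ runs through the list of $(p,r)$, and $B'$ runs through the nonempty
$U_r$-windows of $B(x,q,s)$. Then compute $\val(P_\sigma,P_{\bar\sigma})$ for all
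these~$\sigma$.

We bound the time spent on one~$\sigma$. There are $O(\mu|V_r|)$ look-ups. Write $a_x$ and
$b_x$ for the sizes of $A(x,p,r)$ and $B(x,q,s)$. Each sum involves two stored antichains
in boxes of side $8U_r$. We use either brute force or, after a translation,
Lemma~\ref{lem:pareto}, whichever has the better bound. Up to a factor $O(n^\eps)$, the cost
is at most
\[
\min\bigl\{a_xb_x,\ U_r\sqrt{b_x}\bigr\}
\ \le\ (a_xb_x)^{1/3}\bigl(U_r\sqrt{b_x}\bigr)^{2/3}
\ =\ a_x^{1/3}\,b_x^{2/3}\,U_r^{2/3}.
\]
We have $\sum_xa_x\le\mu|V_r|$, $\sum_xb_x\le\mu|V_s|$, and $U_r\le2|V_r|$. By H\"older's
inequality, $P_\sigma$ is computed in $\tilde O(n^\eps\mu|V_r||V_s|^{2/3})$ time, which also
bounds its size. Finally,
\[
\sum_r|V_r|\le hn\qquad\text{and}\qquad
\sum_{s\text{ large}}|V_s|^{2/3}\le n^{-1/4}\sum_s|V_s|\le hn^{3/4},
\]
and each pair $(r,s)$ occurs in at most $4h^2$ admissible tuples. Procedure~2 therefore
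takes $\tilde O(\mu h^4n^{7/4+\eps})$ time. With $\mu=2^{O(k)}n^\eps$ and $h=O(k\log n)$,
the claimed running time follows after rescaling~$\eps$.

\emph{Correctness.}
In Procedure~1, the sum of a vector from $P_\kappa$ and a vector from $Q_\kappa$ equals
$\varphi_\sigma(a,b)+\varphi_{\bar\sigma}(d,c)$ by~\eqref{eq:additive}, where
$\sigma=(p,q,r,s)$ and $a,b,c,d$ are the vertices that generated the two vectors. In
Procedure~2, each $P_\sigma$ is $\sigma$-sound by~\eqref{eq:additive}. So no computed value
exceeds~$\delta$.

Suppose $\delta>0$, and take $(a,b,c,d)$ and $\sigma$ from Lemma~\ref{lem:normal}. By
Lemma~\ref{lem:basic}, $a\ne b$ and $c\ne d$, so there are blocks $x$ and $y$ covering
$(a,b)$ and $(d,c)$. If $s$ is small, then so is~$r$. In this case Procedure~1 stores two
vectors with sum $(F_1,F_2)$ under the key $(x,y,p,q)$, and it finds~$\delta$. If $s$ is
large, note that $\lambda_{x,p,r}(a)\in A(x,p,r)$ and $\lambda_{y,q,r}(d)\in A(y,q,r)$,
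because $\D ar,\D dr\le U_r$. Lemma~\ref{lem:windows} then gives
$\val(P_\sigma,P_{\bar\sigma})\ge\delta$.
\end{proof}

\section{Reduction from 4-Partite 4-Cycle}

We now give evidence that the exponent in Theorem~\ref{thm:tw} cannot be lowered to one.
The reduction already works for the feedback vertex number~$k$; recall that such graphs
have treewidth at most $k+1$.

\problemdef{\cyc}{Four vertex sets $I,X,J,Y$ and edge sets $A\subseteq I\times X$,
$B\subseteq J\times X$, $C\subseteq J\times Y$, $D\subseteq I\times Y$, with $M$ edges in
total and no isolated vertices.}
{Are there $i,x,j,y$ with $(i,x)\in A$, $(j,x)\in B$, $(j,y)\in C$, and $(i,y)\in D$?}

Triangle detection is a special case. Take four copies of the vertex set, let $A$, $B$,
and $C$ be the adjacency relation, and let $D$ be the identity. As in
\cite[Section~6]{FKMNNT}, our construction uses a central vertex to control which vertices
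can form a diagonal.

\begin{theorem}\label{thm:lower}
Fix an integer $\ell\ge1$. From an instance of \cyc{}, one can compute in
$O(M^{1+1/\ell})$ time a graph $G$ with feedback vertex number at most $4\ell+4$ and an
integer $Z$ such that $\delta(G)\ge4Z$ if and only if the instance is a yes-instance.

Consequently, suppose that \hyp{} can be solved in $f(k)(n+m)^c$ time for some function $f$
and some $c\ge1$, where $k$ is the feedback vertex number. Then \cyc{} and triangle
detection can be solved in $O(M^{c+\eps})$ time for every $\eps>0$.
\end{theorem}
\begin{proof}
Let $L:=\lceil M^{1/\ell}\rceil$ and $Z:=6L$. We call the edges of the instance
\emph{items}. The \emph{color} of an item is its endpoint in $X\cup Y$. Encode the elements
of $X$, and also those of~$Y$, by distinct strings of $\ell$ digits from
$\{0,\dots,L-1\}$, and write $u[t]$ for the $t$th digit of the color of item~$u$. The graph
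$G$ is built as follows; all paths have new inner vertices.
\begin{itemize}
\item Create a vertex for each item, and a center~$o$.
\item Create the \emph{side hubs} $p$, $q$, $r_i$ for $i\in I$, and $s_j$ for $j\in J$. Join
each of them to $o$ by a path of length~$Z$.
\item Join each item to two side hubs by paths of length~$Z$: an item $(i,x)\in A$ to $p$
and~$r_i$, an item $(j,x)\in B$ to $q$ and~$s_j$, an item $(j,y)\in C$ to $p$ and~$s_j$, and
an item $(i,y)\in D$ to $q$ and~$r_i$.
\item Create the \emph{test hubs} $g$, $g'$, and $e_t^+,e_t^-,f_t^+,f_t^-$ for
$1\le t\le\ell$. Join each of them to $o$ by a path of length~$L$.
\item Add the following \emph{test paths}. Join each $u\in A$ to $e_t^\pm$ with length
$2Z\pm u[t]$, and each $u\in B$ to $e_t^\pm$ with length $2Z\mp u[t]$. Join $C$ and $D$ to
$f_t^\pm$ in the same way. Join each item of $A\cup D$ to~$g$, and each item of $B\cup C$
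to~$g'$, with length $2Z-1$.
\end{itemize}
The graph has size $O(ML)$. After deleting $p$, $q$, and the $4\ell+2$ test hubs, each item
is attached to only one hub, so a forest remains. Every test path has length between
$2Z-L$ and $2Z+L$.

\emph{Distances between items.}
Consider a path between two distinct items that contains no further item. If it passes
through~$o$, then its length is at least~$4Z$. Otherwise it passes through one common hub.
Its length is $2Z$ for a side hub, and at least $4Z-2L>2Z$ for a test hub. A path that
contains a further item thus has length at least~$4Z$. Also, every item is within distance
$2Z$ of~$o$. We conclude the following for distinct items $u,v$.
\begin{enumerate}
\item[(a)] $\D uv\ge2Z$, with equality if and only if $u$ and $v$ share a side hub.
\item[(b)] $\D uv\le4Z$, with equality if and only if $u$ and $v$ have the same color and lie
in $A$ and~$B$, or in $C$ and~$D$, one in each.
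\end{enumerate}
For (b), note that the routes from $u\in A$ to $v\in B$ through $e_t^\pm$ have length
$4Z\pm(u[t]-v[t])$, and likewise for $C$ and~$D$. All other pairs share one of the hubs
$p,q,g,g'$.

\smallskip\noindent
($\Leftarrow$) Let $a\in A$, $b\in B$, $c\in C$, and $d\in D$ be the edges of a solution.
By (a) and (b), all sides have length $2Z$ and both diagonals have length~$4Z$. So
$\Phi(a,b,c,d)=4Z$.

\smallskip\noindent
($\Rightarrow$) Call the inner vertices of test paths \emph{test vertices}. The
\emph{offset} of a test vertex is its distance from the item along its test path. A test
vertex $v$ with offset $\theta$ satisfies
\[
\D vo\le\min\{2Z+\theta,\ 2Z+2L-\theta\}\le2Z+L.
\]
Every other vertex satisfies $\D vo\le2Z$, and equality is possible only for items.

Among all quadruples with $\Phi(a,b,c,d)\ge4Z$, choose one with the fewest test vertices.
By Lemma~\ref{lem:basic}, its diagonals have length at least $4Z$ and its sides have length
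at least~$2Z$. Hence each of the four vertices has distance at least $2Z-L$ from~$o$, and
each test vertex among them has offset at most~$3L$. Moreover, the diagonals have length at
most $4Z+2L$, so $F_1,F_2\ge4Z$ implies that every side has length at most $2Z+4L$.

Suppose that one of the four vertices, say~$a$, is a test vertex. Let $a_0$ be its item and
$\theta$ its offset. We claim that every shortest $a$-$c$ path passes through~$a_0$. The
vertex $c$ is not an inner vertex of the same test path, as otherwise $\D ac\le3L<2Z$. A
path avoiding $a_0$ must therefore run to the test hub, which takes at least $2Z-4L$ steps.
From there it needs at least $\D co-L\ge2Z-2L$ further steps. The total of $4Z-6L$ exceeds
$2Z+4L$, which proves the claim. The same argument applies to~$d$. Thus replacing $a$ by
$a_0$ decreases both $\D ac$ and $\D ad$ by~$\theta$, and decreases $\D ab$ by at
most~$\theta$. This does not decrease~$\Phi$, contrary to the choice of the quadruple.

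So the quadruple contains no test vertex. Now $4Z\le\D ab\le\D ao+\D bo\le4Z$, and likewise
for $c$ and~$d$. All four vertices are therefore items, both diagonals have length~$4Z$, and
consequently all sides have length~$2Z$. By~(a), the two items of each side share a side
hub. No side hub is shared between $A$ and~$B$, or between $C$ and~$D$. Hence, by~(b), we may
rename the vertices so that $a\in A$ and $b\in B$ have a common color~$x$, and $c\in C$ and
$d\in D$ have a common color~$y$. The hub shared by $a$ and $d$ is some~$r_i$, and the hub
shared by $b$ and $c$ is some~$s_j$. Then $i,x,j,y$ is a solution.

For the second statement, choose $\ell\ge c/\eps$.
\end{proof}

\section{Conclusion}

Guessing one vertex on each side of a quadruple reduces hyperbolicity to questions about
pairs of vertices. For the vertex cover number, what remains is exactly \ov{}. For bounded
treewidth, the problem is truly subquadratic, but it is at least as hard as detecting
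triangles in arbitrary sparse graphs.

We have not determined the exact exponent for bounded treewidth. Our algorithm achieves
$7/4+\eps$, whereas Theorem~\ref{thm:lower} only shows that an exponent below $4/3$ would
improve on the triangle detection bound of~\cite{AYZ97} for every value of~$\omega$.
Closing this gap is the main question we leave open. It would also be interesting to know
whether bounded feedback vertex number allows a smaller exponent than bounded treewidth, and
whether Theorem~\ref{thm:tw} extends to clique-width.

\end{document}
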